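\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}

\begin{document}

\title{$T^\prime=\gamma^\tau T$ is measurable by a flux balance
if and only if $\tau=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For the classical relativistic ideal gas of massive particles it is
proved that $T'=T$ is the only rule of the form $T'=\gamma^\tau T$ that
can be registered as the null of a signal linear in the distribution
function. No instrument with a polynomially bounded response reads
Planck's $T/\gamma$, Ott's $\gamma T$, or any other nonzero power.
Instruments that read $T$ exactly, at unknown density and velocity and
even in a mixture of streams, are constructed from the zeros of the
Bessel function $K_{i\nu}$.
\end{abstract}

\maketitle

The choice of the temperature $T'$ in the first law,
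\begin{equation}
dU'=T'dS'-{\cal P}'d{\cal V}',
\label{first}
\end{equation}
written for a system moving with a constant velocity $\vec V$, is
examined for the classical ideal gas of particles of mass $m>0$.
Unprimed thermodynamic quantities refer to the rest frame, $c=k_B=1$,
and $\gamma=(1-V^2)^{-1/2}$. Zygad\l{}o \cite{Z} argued that
Eq.~(\ref{first}) is consistent only if $T'=T$. That argument has a gap.
Its conclusion is derived here from an added condition of
measurability, by a theorem that covers a whole class of instruments at
once.

Four conditions are imposed:

(i) the heat term and the work term of Eq.~(\ref{first}) acquire the
same factor as $dU$;

(ii) ${\cal V}'={\cal V}/\gamma$ and $U'=\gamma U$;

(iii) $T'=\alpha(\gamma)T$ with $\alpha$ positive and continuous, and
this rule, like those in (ii), may be applied in two steps to two
perpendicular boosts. The Lorentz factors of such boosts multiply, so
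$\alpha(\gamma_1\gamma_2)=\alpha(\gamma_1)\alpha(\gamma_2)$ and
\begin{equation}
T'=\gamma^\tau T
\label{power}
\end{equation}
with some real $\tau$;

(iv) each value of $T'$ can be recognized by a {\it balance}, in the
following sense.

An instrument at rest is exposed to the scalar phase-space density
\cite{vK}
\begin{equation}
f(\vec p)=A\exp[-\gamma(\varepsilon-\vec V\cdot\vec p)/T],
\end{equation}
where $\varepsilon=\sqrt{p^2+m^2}$ and $A>0$ fixes the density. The
particles of a dilute gas act on it independently, so its mean signal is
\begin{equation}
J(T,\vec V)=\int\theta(\vec p)f(\vec p)\,d^3p .
\label{J}
\end{equation}
The {\it response} $\theta$ belongs to the instrument and does not
depend on $A$, $T$ or $\vec V$. It may be any real measurable function,
isotropic or not, such that $p|\theta|$ is bounded by a polynomial in
$\varepsilon$. For a small body kept at a fixed temperature $J$ is the
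net heat flow, and for two counters it is the difference of their rates.
The instrument is a balance for the value $T'$ if $J=0$ whenever
$\alpha T=T'$, while $J(T,0)$ does not vanish for all $T$. One balance
for each $T'$ is required, not the agreement of all instruments.

Conditions (i) and (ii) are taken from Ref.~\cite{Z}. For $T'=\alpha T$
they are equivalent, up to an additive constant in $S'$, to
\begin{equation}
{\cal P}'=\gamma^2{\cal P},\qquad S'=\gamma S/\alpha ,
\label{PS}
\end{equation}
and they leave $\alpha$ {\it arbitrary}. Indeed, the relation
$(\alpha^2/\gamma)\psi_1(\alpha T)=\phi_1(T)$ between
$\psi_1=\partial S'/\partial T'$ and $\phi_1=\partial S/\partial T$, from
which $\alpha=1$ was inferred in Ref.~\cite{Z}, merely defines $\psi_1$.
The selection is made by (iv), through two assertions.

(A) {\it Let $\tau\ne0$. If $J(\gamma^{-\tau}T',\vec V)=0$ for a single
$T'>0$ and all $\vec V$ in a neighborhood of zero, then $J(T,0)=0$ for
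all $T$. Thus no balance exists.}

(B) {\it For any $0<T_1<T'<T_2$ and $V_0<1$ there is a bounded isotropic
response such that $J(T',\vec V)=0$ for all $V<1$, and $J(T,\vec V)$ has
the sign of $T-T'$ for all $T_1\le T\le T_2$, $V\le V_0$.}

Both are reduced to one dimension as follows. Averaging $J/A$ over the
directions of $\vec V$ replaces $\theta$ by its angular mean and does not
change the value at $V=0$, so $\theta$ may be taken isotropic. Put
\begin{equation}
p=m\sinh\chi,\quad V=\tanh\eta,\quad x=m/T,
\end{equation}
and extend $h(\chi)=\theta\sinh\chi\cosh\chi$ to an odd function. Then
$|h|\le Ce^{N|\chi|}$ for some $N>0$. Here and below $C$ and $M$ are
positive constants which may change from line to line. The angular
integration gives
\begin{equation}
J=\frac{2\pi m^3A}{x\sinh\eta}\,G,\quad
G=\int_{-\infty}^{\infty}\! h(\chi)e^{-x\cosh(\chi-\eta)}d\chi .
\label{conv}
\end{equation}
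In the variables $a=xe^{-\eta}/2$ and $b=xe^{\eta}/2$,
\begin{equation}
G(a,b)=\int_{-\infty}^{\infty} h(\chi)\exp(-ae^{\chi}-be^{-\chi})\,d\chi .
\label{G}
\end{equation}
This function is holomorphic for $\re a>0$, $\re b>0$, where
\begin{gather}
\partial_a\partial_bG=G,\qquad G(a,b)=-G(b,a),
\label{KG}\\
|G(a,b)|\le C[(\re a)^{-N}+(\re b)^{-N}].
\label{bound}
\end{gather}
At fixed $a>0$ it is a Laplace transform in $b$, so it vanishes on an
interval of $b$ only if $h=0$ almost everywhere.

To prove (A) one has to show that $h=0$. With $B=m/(2T')$ the hypothesis
says that $G=0$ on the {\it isotherm}
\begin{equation}
a=Be^{-\eta}\cosh^\tau\eta,\qquad b=Be^{\eta}\cosh^\tau\eta
\label{iso}
\end{equation}
for small real $\eta$. By analyticity the same holds for all real $\eta$,
and also for $\eta=i\varphi$, $|\varphi|<\pi/2$, where $a=\bar b$. The
function $u(b)=-iG(\bar b,b)$ is real in the half-plane $\re b>0$.
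Writing $b=re^{i\varphi}$, one has
\begin{equation}
\Delta u=4u,\qquad u=0\ \mbox{ for }\ r=B\cos^\tau\varphi .
\label{helm}
\end{equation}
A solution of this equation has no positive local maximum and no
negative local minimum. Moreover, if $u$ vanishes on an open set, then
all Taylor coefficients of $G$ vanish at some point $(\bar b,b)$, and
$h=0$.

Let $\tau<0$. In the region $r>B\cos^\tau\varphi$ one has $r>B$ and
$\re b>r(r/B)^{1/\tau}$, so $|u|\le Cr^M$ by (\ref{bound}). For any
$\omega>0$ the two functions
\begin{equation}
\pm u-\omega[\cosh(2\re b)+\cosh(2\im b)]
\end{equation}
solve the same differential equation as $u$. They are negative on the
boundary of the region and at large $r$, hence nowhere positive in it.
Letting $\omega\to0$ gives $u=0$ there, which proves (A) for $\tau<0$.

Let now $\tau>0$. The curve in (\ref{helm}) is a loop through the origin,
enclosing the bounded region $D$: $r<B\cos^\tau\varphi$. If $h$ is
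{\it integrable}, then $u$ is continuous on $\bar D$ and vanishes on its
boundary, so again $u=0$. Integrability is established in five steps.
Put
\begin{equation}
\kappa=\frac{\tau}{1+\tau},\qquad q=\frac{1+\kappa}{2},
\end{equation}
fix $q'$ with $q<q'<1$, and choose $0<\delta<\min(1,\tau)\pi/2$ so small
that $q'(\pi/2+\delta)<\pi/2$. Let $\Sigma$ be the sector
$|\arg b|<\pi/2+\delta$. The domain $W=\Sigma\setminus\bar D$ is simply
connected.

{\it First}, the isotherm is continued over $W$. In the half-plane
$\re\eta>0$ the function
\begin{equation}
L(\eta)=\ln(b/B)=\eta+\tau\ln\cosh\eta
\end{equation}
is injective, because its derivative $1+\tau\tanh\eta$ has a positive
real part. It tends to infinity when $\eta$ tends to infinity or to a
zero of $\cosh\eta$. Every boundary point of its image is therefore a
value $L(i\varphi)$. For $|\varphi|<\pi/2$ these values describe the
loop, and for $|\varphi|>\pi/2$ they have $|\im L|>\pi/2+\tau\pi$. Thus
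the connected set $\ln(W/B)$ avoids the boundary of the image. It meets
the image on the positive axis, so it lies inside it. Hence $\eta$ and
$a$ are holomorphic functions of $b$ in $W$. They are so also near
$b=B$, since $dL/d\eta=1$ at $\eta=0$.

Take $b\in W$ with $\im b\ge0$; the other half of $W$ is symmetric. Write
$\eta=\rho+i\psi$ and $\vartheta=\arg\cosh\eta$, so that
\begin{equation}
\arg b=\psi+\tau\vartheta,\qquad \arg a=\tau\vartheta-\psi .
\end{equation}
The angle $\vartheta$ increases with $\psi$ and equals $\psi$ at $0$ and
$\pi/2$. Since $\delta<\tau\pi/2$, it follows that $0\le\psi<\pi/2$. Then
$\tan\vartheta=\tanh\rho\tan\psi$ gives $0\le\vartheta\le\psi$, and
\begin{gather}
\arg a\le\frac{\tau-1}{\tau+1}\arg b\le q'(\pi/2+\delta)<\pi/2,\\
\pi/2+\arg a\ge C^{-1}\min(1,|\cosh\eta|).
\end{gather}
The second inequality is clear for $\psi\le\pi/4$. For larger $\psi$ its
left side is at least $\cos\psi+\tau\arctan(\tanh\rho)$, while
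$|\cosh\eta|^2=\cos^2\psi+\sinh^2\rho$. If $\rho\le1$, both $|a|$ and
$|\cosh\eta|^\tau$ are comparable with $r=|b|$. If $\rho\ge1$, then
$|\cosh\eta|\ge1$ and $|a|\ge B^2/r$. Consequently, throughout $W$,
\begin{equation}
\re a(b)\ge C^{-1}\min(r^{1+1/\tau},r^{-1}).
\label{rea}
\end{equation}
Also, because $r\le Be^{(1+\tau)\rho}$,
\begin{equation}
\Bigl|\frac{da}{db}\Bigr|
=e^{-2\rho}\Bigl|\frac{\tau\tanh\eta-1}{\tau\tanh\eta+1}\Bigr|
\le e^{-\rho}\le C(1+r)^{\kappa-1}.
\label{dadb}
\end{equation}

{\it Second}, the function $g(b)=G(B,b)$ is continued to $\Sigma$. Note
that $g(B)=0$. Let $R(t)=\sum_{n\ge0}t^n/(n!)^2$, which obeys
$t\ddot R+\dot R=R$, and let
\begin{align}
E(a,b)&=\int_B^b R\bigl((a-B)(b-z)\bigr)\,dg(z)\nonumber\\
&=g(b)+(a-B)\!\int_B^b\!\dot R\bigl((a-B)(b-z)\bigr)g(z)\,dz .
\end{align}
Then
\begin{equation}
G(a,b)=E(a,b)-E(b,a).
\label{goursat}
\end{equation}
Indeed, both sides solve the differential equation (\ref{KG}) and agree
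for $a=B$ and for $b=B$, and these data fix the Taylor series at
$(B,B)$. Near $b=B$ the isotherm condition becomes
\begin{equation}
E(a(b),b)=E(b,a(b)).
\label{volterra}
\end{equation}
By (\ref{rea}) the right side involves $g$ only in the right half-plane,
so it is a known holomorphic function in $W$. Thus (\ref{volterra}) is a
Volterra equation of the second kind for $g$, with holomorphic kernel and
data in the simply connected union of $W$ and a small disc about $B$. Its
Neumann series converges locally uniformly there. By uniqueness the sum
equals $g$ near $B$, and hence in the connected set $W\cap\{\re b>0\}$.
This continues $g$ to $\Sigma$. Equation (\ref{goursat}) then continues
$G$ to $\Sigma\times\Sigma$, preserving (\ref{KG}), and $G(a(b),b)=0$ in
all of $W$.

{\it Third}, the continuation obeys
\begin{equation}
|g(b)|\le Cr^{-M}\exp(Cr^q),\qquad b\in\Sigma .
\label{gbound}
\end{equation}
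In $\bar D\setminus\{0\}$ this follows from (\ref{bound}), since
$\re b\ge r(r/B)^{1/\tau}$ there. For $b\in W$ go from $B$ along the real
axis to $\max(r,2B)$, then along a circle to the direction of $b$, and
then radially to $b$. This path has length at most $C(1+r)$. By
(\ref{dadb}) its image under $a(\cdot)$ has length at most
$C(1+r)^\kappa$. Denote the two paths by $b_t$ and $a_t$,
$0\le t\le\ell$, with the parameter
\begin{equation}
dt=\lambda|da|+\lambda^{-1}|db|,\qquad \lambda=(1+r)^{(1-\kappa)/2}.
\end{equation}
Then $\ell\le C(1+r)^q$. The function $Y(t,s)=G(a_t,b_s)$ satisfies
$|\partial_t\partial_sY|\le|Y|$ and $Y(s,s)=0$. By (\ref{bound}) and
(\ref{rea}), $|Y(t,0)|\le F\equiv C(r^M+r^{-M})$. Integration over a
rectangle yields
\begin{equation}
|Y(t,s)|\le2F+\Bigl|\int_s^t\!dt_1\int_0^s\!ds_1\,|Y(t_1,s_1)|\Bigr| .
\end{equation}
Introduce the weight $w(t,s)=e^{4s+2|t-s|}\ge1$. The same double integral
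of $w$ is at most $w/4$ for $t\ge s$. For $t<s$ the estimate
$w(t_1,s_1)\le e^{2t_1+2s_1}+e^{6s_1-2t_1}$ shows that it is at most
$w/4+w/12=w/3$. Hence $\max(|Y|/w)\le3F$, and
$|g(b)|=|Y(0,\ell)|\le3Fe^{6\ell}$. This gives (\ref{gbound}).

{\it Fourth}, $h$ is smooth. According to (\ref{G}), $g$ is the Laplace
transform of
\begin{equation}
k(s)=-h(\ln s)\,e^{-B/s}/s .
\end{equation}
Insert the factor $\exp(-\omega b^{q'})$, $\omega>0$, into the inversion
integral along $\re b=1$. By Plancherel's theorem the result tends to
$k$, locally in $L^2$, as $\omega\to0$. By (\ref{gbound}) and the choice
of $q'$ and $\delta$, the line can first be deformed into a contour
$\Gamma\subset\Sigma$ made of the rays $\arg b=\pm(\pi+\delta)/2$ and a
circular arc about the origin joining them. On $\Gamma$ dominated
convergence applies, so for almost all $s>0$
\begin{equation}
k(s)=\frac1{2\pi i}\int_\Gamma g(b)e^{bs}\,db .
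\end{equation}
The right side is smooth. Differentiating $j$ times and then giving the
arc the radius $1/s$, one finds $|k^{(j)}(s)|\le C_js^{M-1-j}$ for
$s\ge1$. Thus, after a change of $h$ on a null set,
\begin{equation}
h^{(j)}(\chi)=O(e^{M\chi}),\qquad\chi\to+\infty,
\label{deriv}
\end{equation}
with {\it the same} $M$ for all $j$.

{\it Fifth}, $h$ decays. Suppose that $h=O(e^{\xi\chi})$ as
$\chi\to+\infty$, which is true for $\xi=N$. On an interval of length $d$
one has the interpolation inequality
\begin{equation}
\max|h^{(1)}|\le C_j\bigl(d^{-1}\max|h|+d^{j-1}\max|h^{(j)}|\bigr).
\end{equation}
With $d=e^{-\tau\chi/4}$ and $j$ large, (\ref{deriv}) gives
$h^{(1)}=O(e^{(\xi+\tau/4)\chi})$. On the real isotherm,
$x=2B\cosh^\tau\eta$, Eq.~(\ref{conv}) reads
\begin{equation}
\int_{-\infty}^\infty h(\eta+t)\,e^{-x(\cosh t-1)}\,dt=0 .
\end{equation}
For large $x$ the integral of the weight is at least $C^{-1}x^{-1/2}$,
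and its integral against $|t|$ is at most $2/x$. The range $|t|>1$
contributes $O(e^{N\eta-x/2})$. Subtracting $h(\eta)$ under the integral
sign, one gets
\begin{equation}
|h(\eta)|\le\frac{C}{\sqrt x}\max_{|t|\le1}|h^{(1)}(\eta+t)|
+C\sqrt x\,e^{N\eta-x/2}.
\end{equation}
Since $x$ grows like $e^{\tau\eta}$, the right side is
$O(e^{(\xi-\tau/4)\eta})$. The exponent $\xi$ has been lowered by
$\tau/4$, and finitely many repetitions make it negative. The odd
function $h$ is therefore integrable, which completes the proof of (A).
Invariance of the temperature is thus {\it necessary} for (iii) and (iv).

It is also {\it sufficient}. For $h=\sin\nu\chi$, which corresponds to a
bounded $\theta$, the integral (\ref{conv}) factorizes,
\begin{equation}
G=2K_{i\nu}(x)\sin\nu\eta ,
\label{factor}
\end{equation}
where $K_{i\nu}(x)=\int_0^\infty e^{-x\cosh t}\cos\nu t\,dt$. A zero of
the first factor is a null of $J$ at every velocity. Put $x_0=m/T'$. The
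function $y(t)=K_{i\nu}(e^t)$ is the solution of
\begin{equation}
-\ddot y+e^{2t}y=\nu^2y
\label{ode}
\end{equation}
that decays as $t\to+\infty$. So $K_{i\nu}(x_0)=0$ exactly when $\nu^2$
is a Dirichlet eigenvalue of (\ref{ode}) on $t>\ln x_0$. These
eigenvalues form a sequence $0<\nu_1^2<\nu_2^2<\dots$. Comparison with the
Dirichlet problem on a subinterval of any length $d$ gives
\begin{equation}
\nu_n^2\le(n\pi/d)^2+x_0^2e^{2d},
\end{equation}
and hence $\nu_n/n\to0$. By Jensen's formula no nonzero entire function
of exponential type vanishes at all $\nu_n$. The cosine transform of a
finite measure on an interval $[0,\Lambda]$ is of exponential type, so
only the zero measure annihilates all $\cos\nu_n\eta$. Their finite
combinations are therefore dense in $C[0,\Lambda]$. Take
$\Lambda={\rm artanh}\,V_0+\ln(T_2/T_1)$ and a finite sum
\begin{equation}
Z_1(\eta)=\sum_nd_n\cos\nu_n\eta>0,\qquad|\eta|\le\Lambda .
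\end{equation}

Now let $t=\ln(T/T')$ and $y_n(t)=K_{i\nu_n}(x_0e^{-t})$. Then $y_n(0)=0$,
and $\dot y_n(0)\ne0$ by uniqueness for (\ref{ode}). Choose
\begin{equation}
h(\chi)=\sum_n\frac{d_n\sin\nu_n\chi}{2\nu_n\dot y_n(0)} .
\end{equation}
By (\ref{factor}), $J(T',\vec V)=0$ for all $V<1$. The function
$Z(t,\eta)=\partial G/\partial\eta$ satisfies
$(\partial_t^2-\partial_\eta^2)Z=x^2Z$, with $Z=0$ and $\partial_tZ=Z_1$
at $t=0$. For $t>0$ d'Alembert's formula gives
\begin{equation}
Z(t,\eta)=\frac12\int_{\eta-t}^{\eta+t}Z_1+\frac12\iint x^2Z ,
\end{equation}
where the double integral is over the characteristic triangle with vertex
$(t,\eta)$. If $|\eta|+t\le\Lambda$, every term of the convergent
iteration series is positive, so $Z>0$. The same argument applies to
$-Z(-t,\eta)$. Since $G=0$ at $\eta=0$, the ratio $G/\sinh\eta$ has the
sign of $t$ for $|\eta|+|t|\le\Lambda$. This proves (B).

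Together with (\ref{PS}), assertions (A) and (B) show that conditions
(i)--(iv) have exactly one solution,
\begin{equation}
T'=T,\quad S'=\gamma S,\quad{\cal P}'=\gamma^2{\cal P},\quad U'=\gamma U.
\label{result}
\end{equation}

The temperature rule in (\ref{result}) was proposed by Landsberg
\cite{L}, the pressure rule by Sutcliffe \cite{Su}, and the whole set
appears in Ref.~\cite{Z}. Its rivals are the Einstein--Planck rule
$\tau=-1$ \cite{EP} and the Ott rule $\tau=1$ \cite{O}. The new
statements are (A) and (B). They compare with the closest earlier work as
follows:

I) Landsberg and Matsas \cite{LM} showed that moving black-body radiation
is not Planckian. Sewell \cite{Se} proved that a moving reservoir does
not satisfy the zeroth law, and found from a radiative energy balance,
similar to (iv), that the reading depends on the thermometer. A recent
study \cite{PV} computes the reading obtained from the energy density.
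These works show that no rule is obeyed by {\it all} instruments.
Assertion (A) says that, for the massive gas and $\tau\ne0$, the rule
(\ref{power}) is obeyed by {\it no} instrument of the class (\ref{J}).

II) The invariant statistical thermometer of Cubero {\it et al.}
\cite{C} first measures the drift velocity and then inserts it into a
moment formula. The protocol of Ref.~\cite{W} also reconstructs the
velocity. The formula of Ref.~\cite{C} presupposes a single flow: for two
equal, cold, opposite streams it returns $m\gamma V^2$ instead of zero.
The balance (B) uses neither the velocity nor the density. As $J$ is
linear in $f$, its null and its sign are correct for {\it any
superposition} of streams with a common $T\in[T_1,T_2]$ and speeds up to
$V_0$. The Wick square of a massless field is another known invariant
thermometer \cite{BOR}, but its analogue here, $\int f\,d^3p/\varepsilon$,
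has no null and is proportional to the density.

III) Several tools are borrowed. Thermal averages were treated as
solutions of a wave equation in the inverse-temperature vector in
Ref.~\cite{BOR}. Assertion (A) is a Laplace-transform counterpart of the
Heisenberg uniqueness problem \cite{HM}, whose link to the Helmholtz
equation is studied in Ref.~\cite{FGJ}. The second step above is a
reflection in the manner of Lewy \cite{Le}. Equation (\ref{factor}) is
the eigenfunction property of spherical functions on the mass shell
\cite{He}, and the real zeros of $K_{i\nu}$ were studied by P\'olya
\cite{Po}.

The restrictions in (iii), (iv) and (B) cannot simply be dropped.
Multiplying $h$ by $\exp(2a_0\cosh\chi)$ turns $G(a,b)$ into
$G(a-a_0,b-a_0)$. The null curve $ab=B_0^2$ of an invariant balance then
becomes
\begin{equation}
(a-a_0)(b-a_0)=B_0^2 .
\end{equation}
For $a_0=B_0=B/2$ this is Ott's isotherm. Ott's rule would thus be
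measurable if a response containing the factor $e^{\varepsilon/2T'}$ were
allowed. For $a_0=-B$, $B_0=2B$ the response is bounded and
$\alpha=\sqrt{\gamma^2+3}-\gamma$, a rule that violates the composition
law in (iii).

Nor can the strict sign in (B) hold for all $V<1$ at any
$x_1=m/T\ne x_0$. With $e_x(t)=e^{-x\cosh t}$, Eq.~(\ref{conv}) is the
convolution $G=h*e_x$, so $h*e_{x_0}=0$ implies $(h*e_{x_1})*e_{x_0}=0$.
This is impossible if the odd function $h*e_{x_1}$ has a strict sign on
the positive axis, since $e_{x_0}(\eta-t)>e_{x_0}(\eta+t)$ for
$\eta,t>0$.

Many rules are excluded even without (iii). Suppose that $G=0$ for large
$\eta$ on a differentiable curve along which $x/\eta\to\infty$ and $a$
does not increase. For $T'=\alpha T$ this means that $\alpha$ outgrows
$\ln\gamma$, while its ratio to the Doppler factor $e^\eta$ does not
increase. By (\ref{KG}) the function $Q=\int_b^\infty G(a,z)^2dz\ge0$ has
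the differential
\begin{equation}
dQ=-(\partial_aG)^2da-G^2db ,
\end{equation}
so it does not decrease along the curve. For $x\ge1$ and $\eta\ge0$,
Eq.~(\ref{conv}) gives $|G|\le Ce^{N\eta-x}$, whence
$Q\le Cxe^{(2N+1)\eta-2x}\to0$. Therefore $Q=0$ on the curve, and $h=0$.

The simplest invariant balance can be written explicitly. In terms of the
rest-frame density $n$, the response
$\theta=m^2\sin(\nu\chi)/(p\varepsilon)$ gives
\begin{equation}
J=n\,\frac{K_{i\nu}(m/T)}{K_2(m/T)}\,\frac{\sin\nu\eta}{\sinh\eta}.
\end{equation}
The quantity $\pi J/m^2$ is the difference of the counting rates in two
absorption channels with the cross sections ($\hbar=1$)
\begin{equation}
\sigma_\pm=\frac{\pi}{2p^2}\,(1\pm\sin\nu\chi),
\end{equation}
which together respect the $s$-wave unitarity limit $\pi/p^2$. When
$K_{i\nu}(m/T)=0$ the two rates are equal, however the gas moves. For the
one-dimensional gas the response $\theta=m\cos(\nu\chi)/\varepsilon$
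gives similarly
\begin{equation}
J=n\,\frac{K_{i\nu}(m/T)}{K_1(m/T)}\cos\nu\eta .
\end{equation}
The effect has no Galilean counterpart. There $J$ is the convolution of
$\theta$ with a Gaussian, whose Fourier transform has no zeros, so
$J(T',\vec V)\equiv0$ forces $\theta=0$.

In summary, the first law does not determine the exponent $\tau$, but the
existence of a balance does, and it gives $\tau=0$. The theorem concerns
exact rules and classical statistics, and it does not exclude approximate
readings. The balances constructed are counters, not bodies in thermal
equilibrium with the gas, so there is no conflict with
Refs.~\cite{LM,Se}. Assertions (A) and (B) are independent of (i) and
(ii). The other formulas in (\ref{result}) do rest on these conventions,
which include a choice of the hypersurface on which $U'$ is defined
\cite{DHH}. In particular, $S'$ is the variable conjugate to $T'$ in
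Eq.~(\ref{first}), not the statistical entropy, which is invariant
\cite{DHH}.

The mass is essential. For a classical gas with $m=0$,
Eq.~(\ref{conv}) is replaced by
\begin{equation}
J=\frac{2\pi AT}{\sinh\eta}\,[H(e^{-\eta}/T)-H(e^{\eta}/T)],
\end{equation}
where $H(z)=\int_0^\infty\theta\,\varepsilon e^{-z\varepsilon}d\varepsilon$.
In units in which $T'=1$, consider the two responses
\begin{align}
\theta&=e^{-\varepsilon}(1-\varepsilon+\varepsilon^2/6),
&H&=z^2/(1+z)^4,\nonumber\\
\theta&=4-2\varepsilon+\varepsilon^2/6,
&H&=(z^{-2}-2z^{-1})^2 .
\end{align}
The first $H$ is unchanged by $z\to1/z$, so $J=0$ for $T=1$. The second
is unchanged by $1/z\to2-1/z$, so $J=0$ for $\gamma T=1$. Expanding the
Planck distribution in a geometric series shows that black-body radiation
produces the same two signals when $\theta(\varepsilon)$ is replaced by
$\sum_{j\ge1}\mu(j)j^{-3}\theta(\varepsilon/j)$, with $\mu$ the M\"obius
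function. Both $\tau=0$ and $\tau=1$ are therefore measurable for
photons. The ambiguity of the photon gas noticed in Ref.~\cite{Z}
survives condition (iv), whereas for the classical gas any positive mass
removes it.

\end{document}
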